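# Locally Private Quantiles and CDFs at Every Privacy Level

Claude

*Autonomous unpublished manuscript*

## Abstract

Estimating the median, or the whole cumulative distribution function (CDF), over an ordered domain of size $k$ is a basic task of private data analysis. For non-interactive locally private protocols, the known bounds on the number of users are $\Omega(\log^2 k)$ and $O(\log^3 k)$. This gap was left open by Edmonds, Nikolov and Ullman for CDFs, and by Aamand, Boninsegna, Gentle, Imola and Pagh for medians. We determine both sample complexities up to absolute constants, jointly in the domain size, the accuracy $\alpha$, the confidence, and the privacy parameter $\varepsilon\in(0,\infty)$. For $\varepsilon\le1$ and constant confidence, the median takes $\Theta(\log^2k/(\alpha^2\varepsilon^2))$ users, and the CDF takes a further factor $\Theta(\log\min(k,1/\alpha))$. For $\varepsilon\ge 1$, the median takes $\Theta\big(\alpha^{-2}(1+\log k/\log(1+e^\varepsilon/\log k))\big)$ users. We also obtain single-message protocols in the shuffle model.

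Our protocols build on the observation of Canonne and Gentle that the noise of a locally private histogram has Poisson-type tails when $\varepsilon$ is large. Our lower bounds adapt their hidden-spike argument, using the $\ell_q$ bounds for the discrete Hilbert transform.

## 1 Introduction

Data such as latencies, ages and incomes are ordered, and are usually summarised by quantiles. Under *local* differential privacy (LDP), the standard way to estimate these in one round is to place a tree of intervals over the domain and collect a private histogram at each level. Since the domain may have size $2^{32}$ or more, each factor of $\log k$ in the number of users matters. The right number of such factors has not been known even for small $\varepsilon$. Less is known for the large values of $\varepsilon$ used in practice.

**The question and setting.** Each of $n$ users holds an independent sample from an unknown distribution $p$ on $[k]$, with CDF $F$, and sends one $\varepsilon$-LDP message to a server. With probability at least $1-\beta$, the server must solve one of two tasks.

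- *The $\tau$-quantile:* output $\hat t$ with $F(\hat t-1)\le\tau+\alpha$ and $F(\hat t)\ge\tau-\alpha$. The median is $\tau=1/2$, and by symmetry we take $\tau\le1/2$.
- *The CDF:* output $\hat F$ with $\|\hat F-F\|_\infty\le\alpha$. Up to a factor 2 in $\alpha$, this is the same as answering all range queries.

All protocols are non-interactive. Our upper bounds use private coins and one randomiser common to all users. Our lower bounds allow public coins and a different randomiser for each user.

**Connection to shuffle privacy.** Shuffling the messages turns a local protocol with $\varepsilon\approx\log n$ into one with a strong central guarantee [FMT21]. Bounds for large $\varepsilon$ therefore have direct consequences in the shuffle model.

### 1.1 Prior work

The hierarchical mechanism [CKS19] is the local version of the binary tree mechanism [DNPR10, CSS11]. For $\varepsilon\le1$ it solves both tasks with $O(\log^3k/(\alpha^2\varepsilon^2))$ users, a bound that also underlies the recent density learners of [AAS26]. Edmonds, Nikolov and Ullman [ENU20] proved an $\Omega(\log^2k)$ lower bound for CDFs. Aamand et al. [ABGIP25] transferred it to the median, and explicitly asked for the remaining $\log k$ gap to be closed. They also showed that *sequentially interactive* protocols need $\Theta(\log k/(\alpha^2\varepsilon^2))$ users for the median.

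| Task | Previous lower bound | Previous upper bound | This paper (tight) |
|---|---|---|---|
| Median | $\log^2k/\log^4(1/\alpha)$ | $\log^3k$ | $\log^2k$ |
| CDF | $\log^2k/\log^2(1/\alpha)$ | $\log^3k$ | $\log^2k\cdot\log\min(k,1/\alpha)$ |

*Table 1: The order of $n\alpha^2\varepsilon^2$, for $\varepsilon\le1$ and constant $\beta$. The previous lower bounds are as quoted in [ABGIP25], and carry further restrictions on the parameters.*

Liu, Chang and Hu [LCH26] recently found the minimax *integrated squared* CDF error for smooth densities and $\varepsilon\le1$. In the *central* model, the tree mechanism is now known to be optimal for prefix sums [BDL26, HL26]. These results concern a different loss or a different model.

Our starting point is the work of Canonne and Gentle [CG24] on histograms. They observed that for large $\varepsilon$ the noise of RAPPOR is a sum of very biased bits, so that a maximum over many cells is much cheaper than Hoeffding's inequality suggests. Their lower bounds hide a spike at a random location, and apply chi-square contraction [ACT20] and Fano's inequality. They do not consider quantiles or CDFs.

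### 1.2 Overview of results

Throughout, logarithms are natural, $k\geq 2$, and
$$
L=\log k,\qquad \kappa=\frac{(e^\varepsilon-1)^2}{e^\varepsilon},\qquad \ell=\log\min(k,1/\alpha),\qquad
\Gamma(\tau)=\tau\left(1+\frac{L}{\log(1+\tau\kappa/L)}\right).
$$
Thus $\kappa=\Theta(\varepsilon^2)$ for $\varepsilon\le1$, and $\kappa=\Theta(e^\varepsilon)$ for $\varepsilon\ge1$.

**Theorem 1.1** (see Theorems 3.5 and 4.1). *For all $\varepsilon>0$, $\tau\le1/2$, $\alpha\le\tau/4$ and $\beta\le1/4$, the sample complexity of the $\tau$-quantile is*
$$\Theta\left(\frac{\Gamma(\tau)}{\alpha^2}\log\frac1\beta\right).$$

For the median, $\Gamma(1/2)$ has order $L^2/\kappa$ while $\kappa\le L$, and order $1+L/\varepsilon$ once $\kappa\ge L^2$. In particular, for $\varepsilon\le1$, giving up interaction costs exactly a factor $\Theta(\log k)$.

The protocol uses a tree of arity about $2+\tau\kappa/L$. For large $\varepsilon$, we may have only a constant number of users per level, and must still discard almost all children of each node. The Poisson-type tail of the noise is what makes this possible.

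**Theorem 1.2** (see Theorems 3.7 and 4.1). *For all $\varepsilon>0$, $\alpha\le1/8$ and $\beta\le1/4$, the sample complexity of the CDF is*
$$\Theta\left(\frac1{\alpha^2}\left(\Gamma(1)\log\frac1\beta+\frac{L^2\ell}{\kappa}\right)\right).$$

As $\varepsilon\to\infty$, this recovers the order of the Dvoretzky–Kiefer–Wolfowitz (DKW) inequality. For $\varepsilon\le1$, both ends of the earlier gap occur: the answer is $\log^2k$ for constant $\alpha$, and $\log^3k$ for $\alpha\le k^{-\Omega(1)}$.

The questions in [ENU20, ABGIP25] were posed for a fixed dataset, with $F$ its empirical CDF. As in [ABGIP25], the sample complexity is then the least $n_0$ such that the task can be solved for every $n\ge n_0$.

**Corollary 1.3.** *Let $\varepsilon\le1$, $\alpha\le1/16$, $\beta\le1/8$, and let $k$ exceed an absolute constant. On worst-case datasets, the sample complexities of the median and of the CDF are, respectively,*
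$$\Theta\left(\frac{L^2\log(1/\beta)}{\alpha^2\varepsilon^2}\right)\qquad\text{and}\qquad\Theta\left(\frac{L^2(\ell+\log(1/\beta))}{\alpha^2\varepsilon^2}\right).$$

**Implications for shuffle privacy.** On domains of size polynomial in $n$, one shuffled message per user suffices to learn the CDF at the non-private rate $O(1/\sqrt n)$, for a wide range of privacy parameters (Corollary 5.2).

**Organisation.** Section 2 fixes notation. Section 3 gives the protocols, Section 4 the lower bounds, and Section 5 the application to shuffling. Section 6 lists open questions. Corollary 1.3 is proved in Appendix A.

## 2 Preliminaries and notation

**Local privacy.** A randomiser $Q$ is $\varepsilon$-LDP if $Q(S\mid x)\le e^\varepsilon Q(S\mid x')$ for all inputs $x,x'$ and events $S$. We write $Q(y\mid x)$ for its density with respect to a dominating measure, and $Q^p(y)=\sum_xp(x)Q(y\mid x)$.

**The function $\Gamma$.** Put $r=\kappa/L$. The function $\Gamma$ is non-decreasing and $\Gamma(\tau)/\tau$ is non-increasing. Since $x/(1+x)\le\log(1+x)\le x$,
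$$L^2/\kappa\le\Gamma(\tau)\le\tau(1+L)+L^2/\kappa. \tag{1}$$

**Trees.** For an integer $b\ge2$, let $d=\lceil\log_bk\rceil\le3L$. The nodes at level $j\in\{0,\dots,d\}$ are the non-empty sets $[k]\cap(ib^{d-j},(i+1)b^{d-j}]$, for integer $i$. Nodes at different levels are regarded as distinct. Each node has at most $b$ children, and the leaves are singletons. Every interval has a *canonical decomposition* into at most $2bd$ disjoint non-root nodes.

**The median trick.** Suppose the acceptable answers form an interval, and one run succeeds with probability $0.9$. Then the median of $O(\log(1/\beta))$ independent runs succeeds with probability $1-\beta$.

## 3 Optimal protocols in every privacy regime

### 3.1 The randomiser and its noise

A user reporting at level $j\ge1$ sends one independent bit $Y_v$ for each node $v$ of that level. The bit has mean $1/2$ if the user's input lies in $v$, and mean $\rho=1/(e^\varepsilon+1)$ otherwise. This is the asymmetric form of RAPPOR from [WBLJ17], placed on a tree as in [CKS19]. Changing the input affects two bits, so the likelihood ratio is at most $(1-\rho)/\rho=e^\varepsilon$.

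Let $C_0=10^6$. For $0<\eta\le\tau\le1$, a *$(\tau,\eta)$-batch* uses the parameters
$$b=2+\lfloor\tau r\rfloor,\qquad N=\frac{C_0}{\eta^2}\left(\tau+\frac{bd}\kappa\right).$$
It consists of an independent $\mathrm{Poisson}(N)$ number of reports at each level $1,\dots,d$. Its *cost* is $dN$. Since $b\ge1+\tau r$, we have $d\tau\le\Gamma(\tau)$. Also $bd^2/\kappa\le18L^2/\kappa+3d\tau$. By (1), therefore,
$$dN=O(\Gamma(\tau)/\eta^2). \tag{2}$$

Any fixed list of independent batches, of total cost $n_1$, can be collected in one round. Each user privately picks a pair (batch, level) with probability $N/n_1$, where $N$ is that batch's parameter, and sends the pair along with the report. The server draws $M\sim\mathrm{Poisson}(n_1)$ and reads the first $M$ messages. This fails only if $M>n$, which has probability at most $e^{(e-1)n_1-n}\le\beta/2$ when $n\ge2n_1+\log(2/\beta)$. So it suffices to bound the total cost of reaching failure probability $\beta/2$.

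Given a batch, let $g=1/2-\rho$ and set
$$\hat p(v)=\frac1N\sum_i\frac{Y_{i,v}-\rho}{g},$$
where the sum runs over the reports at the level of $v$. Note that $g^{-2}=4+16/\kappa$. A summand has mean 1 and second moment $2+4/\kappa$ if the input lies in $v$. Otherwise it has mean 0 and second moment $4/\kappa$. Hence $\hat p(v)$ is compound Poisson, with mean $p(v)$ and variance
$$V(v)=\frac{2p(v)+4/\kappa}{N}.$$

The next lemma is the form in which we use the idea of [CG24]. It gives the *square* of Chebyshev's bound, even when $N$ is a constant.

**Lemma 3.1** (Poisson-type tail). *If $Ngs\ge4$, then $\Pr[|\hat p(v)-p(v)|\ge s]\le2\,(4V(v)/s^2)^2$.*

*Proof.* The jumps of $\hat p(v)$ have absolute value at most $1/(Ng)\le c$, where $c=s/4$. Thus, for $\zeta>0$,
$$\log\mathbb E\, e^{\pm\zeta(\hat p(v)-p(v))}\le \frac{V(v)}{c^2}\left(e^{\zeta c}-1-\zeta c\right).$$
Put $u=cs/V(v)$. Optimising over $\zeta$ gives Bennett's bound $\exp\big(-\frac{V(v)}{c^2}((1+u)\log(1+u)-u)\big)$ for each tail. Since $(1+u)\log(1+u)-u\ge\frac u2\log(1+u)$, this is at most $(1+u)^{-s/(2c)}\le u^{-2}$. ∎

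**Lemma 3.2** (Partial sums). *In a $(\tau,\eta)$-batch, let $v_1,v_2,\dots$ be a fixed sequence of at most $Kbd$ disjoint non-root nodes, of total mass at most $m$. Then*
$$\mathbb E\max_i\Big(\sum_{j\le i}(\hat p(v_j)-p(v_j))\Big)^2\le\frac{32\eta^2}{C_0}\max\left(K,\frac m\tau\right).$$

*Proof.* Let $N_v$ count the users at the level of $v$ whose input lies in $v$, and write
$$\hat p(v)-p(v)=\big(N_v/N-p(v)\big)+\big(\hat p(v)-N_v/N\big).$$
Over disjoint nodes, the first terms are independent and centred. The second terms are independent and centred given the users' levels and inputs. The two variances sum to $V(v)$. Doob's $L_2$ inequality, applied to each part, gives the bound $8\sum_jV(v_j)\le8(2m+4Kbd/\kappa)/N$. Now substitute the value of $N$. ∎

### 3.2 Finding the heavy part of the tree

The server first uses one $(\tau,\eta)$-batch to partition the domain. Searching a tree for heavy nodes is standard for heavy hitters [BNST17]. Here, however, we cannot afford a union bound over the levels. We use instead a rule that tolerates errors, in the spirit of tree codes [Sch96].

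A non-root node *passes* if $\hat p(v)\ge\eta/2$. A node $u$ at level $j<d$ is *flagged* if, for every $1\le i\le j$, at least half of the last $i$ nodes of the path from the root to $u$ (including $u$) pass. The root is always flagged. Let $T$ consist of the flagged nodes and their ancestors. The *cells* are the nodes outside $T$ whose parent is in $T$. They partition $[k]$.

Call $v$ *heavy* if $p(v)\ge\eta$, and *light* if $p(v)\le\eta/4$.

**Lemma 3.3.** *(a) Each heavy non-leaf node belongs to $T$ with probability at least $0.99$.*

*(b) For each fixed interval $J$, the expected number of cells meeting $J$ is at most $12bd\,(1+p(J)/\eta)$.*

*Proof.* We have $N\eta\ge C_0(1+1/\kappa)$ and $1/g\le4(1+1/\kappa)$, so Lemma 3.1 applies to every $s\ge\eta/4$. Moreover,
$$V(v)\le\frac{4\eta^2}{C_0}\left(\frac{p(v)}\eta+\frac1b\right).$$
Put $\gamma=400/C_0$ and $w(v)=\gamma\,(p(v)/\eta+1/b)$. Taking $s=p(v)/2$, a heavy node fails with probability at most $\gamma^2$. Taking $s=\eta/4$, a light node passes with probability at most $w(v)^2$. Tests at different levels are independent.

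(a) The ancestors of a heavy node are heavy. So the node is unflagged with probability at most $\sum_{i\ge1}2^i(\gamma^2)^{i/2}<0.01$.

(b) Call a light node *topmost* if its parent is not light. Let $u_1$ be topmost, and let $u_1,\dots,u_i$ be a descending path. Then $1\ge w(u_1)\ge\dots\ge w(u_i)$.

If $u_i$ is flagged, the set $S\subseteq[i]$ of passing indices contains at least half of every suffix of $[i]$. Hence, for $j\le\lceil i/2\rceil$, its $j$th largest element $s_j$ is at least $i-2j+2$. This gives $w(u_{s_j})^2\le w(u_{i-2j+2})\,w(u_{i-2j+1})$, with the convention $w(u_0)=1$. Multiplying these inequalities and summing over $S$,
$$\Pr[u_i\text{ is flagged}]\le2^i\prod_{j=1}^iw(u_j).$$
The children of a light node have total weight $w$ at most $2\gamma$. Every node of $T$ in the subtree of $u_1$ lies on a path from $u_1$ to a flagged node. So the expected number of such nodes is at most
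$$w(u_1)\sum_{i\ge1}i\,2^i(2\gamma)^{i-1}\le3w(u_1)\le\frac{p(u_1)}\eta+\frac1b. \tag{3}$$

At most $D=d(2+4p(J)/\eta)$ nodes meeting $J$ are neither light nor leaves. The topmost light nodes meeting $J$ are children of these, so there are at most $bD$ of them. They are disjoint, and all but two lie inside $J$, so their total mass is at most $p(J)+\eta/2$. By (3), the expected number of light nodes of $T$ meeting $J$ is at most $p(J)/\eta+1/2+D\le2D$. Thus at most $3D$ nodes of $T$ meet $J$ in expectation. Every cell meeting $J$ is a child of one of them. ∎

### 3.3 Upper bound for quantiles

For later use, we allow the search to start from any point $a<k$. Write $F_a(t)=p((a,t])$.

**Proposition 3.4.** *Fix $a$ and a target $0<\sigma\le\min(\tau,F_a(k))$. From two $(\tau,\eta)$-batches, the server can compute $\hat t\in(a,k]$ such that, with probability at least $0.9$,*
$$F_a(\hat t-1)\le\sigma+\eta\qquad\text{and}\qquad F_a(\hat t)\ge\sigma-2\eta.$$

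*Proof.* Compute the cells from the first batch. The *candidates* are their right endpoints that exceed $a$. Split the sorted candidates into consecutive groups of $bd$, the last possibly smaller.

Let $t$ be a candidate whose group starts at $t'$. Define $\hat F_a(t)$ by summing the second batch's estimates over the canonical decomposition of $(a,t']$, and then over the cells in $(t',t]$. Within one group, these estimates are partial sums along a single sequence of at most $3bd$ disjoint nodes. Lemma 3.2 therefore applies, conditionally on the first batch.

Output the first candidate $\hat t$ with $\hat F_a(\hat t)\ge\sigma-\eta$, or $k$ if there is none.

*The search does not stop too late.* Let $t^*=\min\{t:F_a(t)\ge\sigma\}$, and let $u$ be the deepest heavy non-leaf node containing $t^*$. With probability at least $0.99$, $u\in T$. In that case the cell containing $t^*$ lies strictly below $u$, so it is a leaf or has mass less than $\eta$. Its right endpoint $t^+$ then satisfies $F_a(t^+-1)\le\sigma+\eta$ and $F_a(t^+)=\sigma+x$ for some $x\ge0$. By Lemma 3.2,
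$$\Pr[\hat F_a(t^+)<\sigma-\eta]\le\frac{32\eta^2}{C_0}\cdot\frac{3+x/\tau}{(x+\eta)^2}\le\frac{96}{C_0}.$$
Outside these two failure events, the search stops at some $\hat t\le t^+$, which gives the first inequality.

*The search does not stop too early.* For $j\ge1$, consider the interval
$$J_j=\{t>a:\ 2^j\eta<\sigma-F_a(t)\le2^{j+1}\eta\}.$$
Without its first point, it has mass at most $2^j\eta$. By Lemma 3.3(b), it contains at most $1+12bd(1+2^j)$ candidates in expectation. Hence it meets at most $3+12(1+2^j)\le20\cdot2^j$ groups in expectation.

In each such group, the estimates at candidates in $J_j$ involve nodes of total mass at most $\tau$. Stopping at one of them requires an error of at least $2^{j-1}\eta$. By Lemma 3.2, this has probability at most $96/(4^{j-1}C_0)$ per group. So the probability of stopping in some $J_j$ is at most
$$\sum_{j\ge1}20\cdot2^j\cdot\frac{96}{4^{j-1}C_0}=\frac{7680}{C_0}.$$
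The three failure probabilities sum to less than $0.1$. ∎

The acceptable outputs form an interval, so the median trick applies. Taking $a=0$, $\sigma=\tau$ and $\eta=\alpha/2$, and using (2), we obtain the following.

**Theorem 3.5.** *In the range of Theorem 1.1, $O(\Gamma(\tau)\alpha^{-2}\log(1/\beta))$ users suffice for the $\tau$-quantile.*

### 3.4 Upper bound for the CDF

A union bound over quantiles would multiply $\Gamma(1)$ by $\ell$, which is too much for large $\varepsilon$. We avoid this by first cutting the domain into pieces of small mass.

A *$\theta$-net* is a set $G\subseteq\{0,\dots,k\}$ containing $0$ and $k$, such that each *gap* $(a,a']$ between consecutive points is a singleton or has mass at most $\theta$.

**Lemma 3.6.** *Let $0<\eta\le\theta\le1$, and let $G$ be a given $\theta$-net of size at most $K$. Using fresh batches, each of the following can be done with probability $1-\beta$.*

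*(a) Find an $\eta$-net $G'\supseteq G$ of size at most $5K\theta/\eta$, at cost $O\big(\Gamma(\theta)\eta^{-2}\log\frac{K\theta}{\eta\beta}\big)$.*

*(b) Given a set $G'$ of size at most $K'$, estimate $F(t)-F(a)$ within $\eta$ for all $t\in G'\setminus G$, where $a$ is the last point of $G$ before $t$. The cost is $O\big(\Gamma(\theta)\eta^{-2}\log\frac{K'}\beta\big)$.*

*Proof.* (a) Run Proposition 3.4 with $(\theta,\eta/8)$-batches for every $a\in G\setminus\{k\}$ and every positive multiple $\sigma\le\theta$ of $\eta/2$. The same batches serve all pairs $(a,\sigma)$. By the median trick and a union bound, at the stated cost all searches with $\sigma\le F_a(k)$ succeed. Form $G'$ by adding $\hat t-1$ and $\hat t$ to $G$ for every output $\hat t$.

Suppose a non-singleton gap $(x,y]$ of $G'$ has mass more than $\eta$. It lies in a gap $(a,a']$ of $G$ of mass at most $\theta$. So some target satisfies $F_a(x)+\eta/4<\sigma<F_a(y)-\eta/4$. The corresponding output has $x\le\hat t-1<\hat t\le y$. Both points are in $G'$, a contradiction.

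(b) As $t\notin G$, its gap is not a singleton, so $p((a,t])\le\theta$. Apply Lemma 3.2 to the canonical decomposition of $(a,t]$ in a $(\theta,\eta)$-batch. Then use the median trick and a union bound. ∎

**Theorem 3.7.** *In the range of Theorem 1.2, $O\big(\alpha^{-2}(\Gamma(1)\log(1/\beta)+L^2\ell/\kappa)\big)$ users suffice for the CDF.*

*Proof.* Let $\lambda=\log(1/\beta)$ and $\theta=\min(1,\max(\sqrt\alpha,1/r))$. We first show that
$$\Gamma(\sqrt\theta)\le2\sqrt\theta\,\Gamma(1),\qquad \ell\,\Gamma(\theta)=O\big(\Gamma(1)+L^2\ell/\kappa\big). \tag{4}$$

The first bound is trivial if $\theta=1$. Otherwise $\sqrt\theta\,r\ge\sqrt r$, and it follows from $2\log(1+\sqrt r)\ge\log(1+r)$.

For the second, if $\theta r\le1$ then (1) gives $\Gamma(\theta)\le4L^2/\kappa$. If $\theta r>1$, then $\theta=\sqrt\alpha$ and
$$\log(1+r)\le\log(1+\theta r)+\log(1/\theta)\le\big(1+\log_2(1/\theta)\big)\log(1+\theta r).$$
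Hence $\Gamma(\theta)\le\theta(1+\log_2(1/\theta))\Gamma(1)$. Since $\ell\le2\log(1/\theta)$, this proves (4).

The server now performs six steps, each with its own batches and failure probability $\beta/12$.

*Steps 1 and 2.* Starting from the 1-net $\{0,k\}$, use Lemma 3.6(a) to find a $\sqrt\theta$-net $G_1$ of size at most $10/\sqrt\theta$. Then find a $\theta$-net $G_2\supseteq G_1$ of size $O(1/\theta)$. The cost is $O(\Gamma(1)\theta^{-2}(\lambda+\log(1/\theta)))$, which is $O(\Gamma(1)\lambda/\alpha^2)$ because $\theta\ge\sqrt\alpha$.

*Step 3.* If $k\le1/\alpha$, let $G_3=\{0,\dots,k\}$. Otherwise refine $G_2$ to an $(\alpha/4)$-net $G_3$, at cost $O(\Gamma(\theta)(\ell+\lambda)/\alpha^2)$. In both cases $|G_3|=O(e^\ell)$.

*Step 4.* Take a $(\sqrt\theta,\alpha\theta^{1/4}/4)$-batch. Concatenate the canonical decompositions of the gaps of $G_1$, and estimate $F$ on $G_1$ by partial sums. Lemma 3.2 applies with $K=20/\sqrt\theta$ and $m=1$, so the expected squared maximum error is at most $(640/C_0)(\alpha/4)^2$. Pointwise medians of $O(\lambda)$ repetitions give error at most $\alpha/4$ on all of $G_1$. By (2) and (4), the cost is $O(\Gamma(1)\lambda/\alpha^2)$.

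*Step 5.* Extend the estimates from $G_1$ to $G_2$ by Lemma 3.6(b), adding error at most $\alpha/4$. The cost is $O(\Gamma(\sqrt\theta)(\lambda+\log(1/\theta))/\alpha^2)$, which is $O(\Gamma(1)\lambda/\alpha^2)$ by (4).

*Step 6.* Extend them from $G_2$ to $G_3$ in the same way, at cost $O(\Gamma(\theta)(\ell+\lambda)/\alpha^2)$.

For $t\notin G_3$, use the estimate at the preceding point of $G_3$. This adds at most $\alpha/4$, for a total error of at most $\alpha$. By (4) and $\Gamma(\theta)\le\Gamma(1)$, the total cost is as claimed. The list of batches depends only on $(k,\varepsilon,\alpha,\beta)$, so the protocol is non-interactive. ∎

## 4 Information-theoretic lower bounds

**Theorem 4.1.** *In the ranges of Theorems 1.1 and 1.2, every non-interactive $\varepsilon$-LDP protocol, even with public coins, needs*

- *$\Omega(\Gamma(\tau)\alpha^{-2}\log(1/\beta))$ users for the $\tau$-quantile;*
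- *$\Omega\big(\alpha^{-2}(\Gamma(1)\log(1/\beta)+L^2\ell/\kappa)\big)$ users for the CDF.*

As in [CG24], we hide a perturbation at an unknown location $z$. In place of a point mass, we move mass across $z$ at all distance scales at once. The kernel we use is the classical witness for the logarithmic norm of triangular truncation [KP70]. Averaging over pairs of distributions indexed by a threshold also appears in [ENU20].

Fix an integer $R\ge1$ with $3R-1\le k$. Let $\psi(j)=1/(j-\frac12)$ for $-R<j\le R$, and $\psi(j)=0$ otherwise. Put
$$H=\sum_j|\psi(j)|\ge2\log(2R+1).$$
For $z\in Z=\{R,\dots,2R-1\}$, define
$$\nu_z(x)=\psi(x-z)/H,\qquad\mu_z(x)=|\nu_z(x)|.$$
Then $\mu_z$ is a probability distribution on $[3R-1]$. The signed measure $\nu_z$ gives mass $-1/2$ to $\{x\le z\}$ and mass $1/2$ to $\{x>z\}$.

We use the following sharp form of M. Riesz's theorem.

**Theorem 4.2** ([BK19]). *For $1<q\le2$, convolution with the kernel $\mathbf 1\{j\ne0\}/j$ has operator norm $\pi\cot\frac{\pi(q-1)}{2q}$ on $\ell_q(\mathbb Z)$.*

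**Lemma 4.3.** *Let $Q$ be $\varepsilon$-LDP, and put $m(y)=\min_xQ(y\mid x)$ and $A_z(y)=\sum_x\nu_z(x)Q(y\mid x)$. For $z$ uniform in $Z$ and every $s\in(0,1]$,*
$$\mathbb E_z\int\frac{|A_z(y)|^{1+s}}{m(y)^s}\,dy\le\frac{450\,\kappa^s}{s\,H^{1+s}}.$$

*Proof.* For $q=1+s$, the norm in Theorem 4.2 is at most $2q/(q-1)\le4/s$. For $x\in[3R-1]$ and $z\in Z$, we have $|x-z|<2R$. On the range $|j|<2R$, the kernel $\psi$ differs from $\mathbf 1\{j\neq0\}/j$ by at most 6 in $\ell_1$. Indeed, $j=0$ contributes 2, the rest of the support of $\psi$ contributes at most $\sum_{j\ge1}\big(\frac1{j-1/2}-\frac1{j+1/2}\big)=2$, and the remaining indices contribute at most 2.

By Young's inequality, every $u\colon[3R-1]\to\mathbb R$ therefore satisfies
$$\sum_{z\in Z}\Big|\sum_x\psi(x-z)u(x)\Big|^{1+s}\le\Big(\frac{10}s\Big)^{1+s}\sum_x|u(x)|^{1+s}\le\frac{150}s\sum_x|u(x)|^{1+s}.$$
Apply this to $u_y(x)=Q(y\mid x)-m(y)$. Subtracting $m(y)$ leaves $A_z(y)$ unchanged, because $\nu_z$ has total mass zero. Privacy gives $0\le u_y(x)\le(e^\varepsilon-1)m(y)$ and $\int u_y(x)\,dy\le1-e^{-\varepsilon}$. So the quantity in the lemma is at most
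$$\frac{150}{sH^{1+s}}\cdot\frac{3R-1}{R}\cdot(e^\varepsilon-1)^s(1-e^{-\varepsilon}).$$
To conclude, use $1-e^{-\varepsilon}\le(1-e^{-\varepsilon})^s$ and $\kappa=(e^\varepsilon-1)(1-e^{-\varepsilon})$. ∎

*Proof of Theorem 4.1.* We include the public coins in the transcript. Given the coins, the messages are independent. So the KL divergence between the transcripts under two input distributions is the sum of the users' divergences, averaged over the coins. We bound each of these by the $\chi^2$ divergence.

**First lower bound (one quantile).** Take $R=\lfloor(k+1)/3\rfloor$. Then $(2R+1)^2\ge k$, so $H\ge L$. Let
$$p_z^\pm=(1-2\tau)\mathbf 1_{\{k\}}+2\tau\mu_z\pm4\alpha\nu_z.$$
Since $4\alpha\le\tau$, these are distributions with $p_z^\pm\ge\tau\mu_z$. Their CDFs at $z$ equal $\tau\mp2\alpha$. A correct answer thus has $\hat t>z$ under $p_z^+$, and $\hat t\le z$ under $p_z^-$. By data processing, for every $z$ the transcript divergence is at least
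$$(1-2\beta)\log\frac{1-\beta}\beta\ge\frac14\log\frac1\beta. \tag{5}$$

For any user's randomiser $Q$, we have $Q^{p_z^+}-Q^{p_z^-}=8\alpha A_z$ and
$$Q^{p_z^-}\ge\max(m,\tau|A_z|)\ge m^s(\tau|A_z|)^{1-s}.$$
Lemma 4.3 now gives
$$\mathbb E_z\,\chi^2\big(Q^{p_z^+}\,\|\,Q^{p_z^-}\big)\le64\cdot450\cdot\frac{\alpha^2}{\tau L}\cdot\frac{(\tau r)^s}s.$$
Choose $s=1$ if $\tau r\le e$, and $s=1/\log(\tau r)$ otherwise. In both cases $(\tau r)^s/s\le e\log(1+\tau r)$.

The same $\chi^2$ divergence is also at most $(64\alpha^2/\tau)\int|A_z|\le64\alpha^2/\tau$. The smaller of the two bounds is $O(\alpha^2/\Gamma(\tau))$. Summing over the users and comparing with (5) proves the first claim.

**Second lower bound (the whole CDF).** From $\hat F$, with $\hat F(k)$ set to 1, we obtain the valid median $\min\{t:\hat F(t)\ge1/2\}$. Since $\Gamma(1/2)\ge\Gamma(1)/2$, this gives the first term.

Let $M=\lfloor\min(\sqrt k,1/(6\alpha))\rfloor$. If $M<4$, then $\ell=O(1)$, and by (1) the first term dominates. So assume $M\ge4$, which implies $\log M=\Omega(\ell)$.

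Take $M$ disjoint blocks of $k'=\lfloor\sqrt k\rfloor$ consecutive points. Translate the construction into each block, with $R=\lfloor(k'+1)/3\rfloor$, so that $H\ge\log k'\ge L/3$. By Lemma 4.3 with $s=1$, block $j$ contains a centre $z_j$ with
$$\sum_{\text{users}}\mathbb E_{\text{coins}}\int\frac{A_{z_j}^2}{m}\le\frac{450\,n\kappa}{H^2}.$$
Define
$$p_0=\frac1M\sum_{j=1}^M\mu_{z_j},\qquad p_j=p_0+6\alpha\nu_{z_j}\quad(j\in[M]).$$
These are distributions, because $6\alpha\le1/M$. Since $Q^{p_0}\ge m$, the corresponding transcript laws satisfy $\mathrm{KL}(P_j\|P_0)=O(n\alpha^2\kappa/L^2)$.

For distinct $j,j'\in[M]$, the CDFs of $p_j$ and $p_{j'}$ differ by $3\alpha$ at $z_j$. So the protocol identifies a uniformly random $j\in[M]$ with probability at least $3/4$. By Fano's inequality,
$$\frac14\log M\le\frac34\log M-\log2\le\frac1M\sum_{j=1}^M\mathrm{KL}(P_j\|P_0)=O\left(\frac{n\alpha^2\kappa}{L^2}\right),$$
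which gives the second term. ∎

## 5 Amplification by shuffling

We follow the route of [CG24], which rests on the following result.

**Theorem 5.1** ([FMT21, Theorem 3.1]). *Suppose $n$ users apply the same $\varepsilon_0$-LDP randomiser, with $e^{\varepsilon_0}\le n/(16\log(2/\delta))$. Then their shuffled messages are $(\varepsilon,\delta)$-differentially private for*
$$\varepsilon=8\left(\sqrt{e^{\varepsilon_0}\log(4/\delta)/n}+e^{\varepsilon_0}/n\right).$$

**Corollary 5.2.** *Let $\varepsilon,\delta\in(0,1]$. For i.i.d. inputs, one-round single-message $(\varepsilon,\delta)$-shuffle protocols achieve each of the following with probability $3/4$.*

*(a) They find the median to accuracy $\alpha\le 1/8$ with*
$$n=O\left(\frac{\log k}{\alpha^2}+\frac{\log k\,\sqrt{\log(4/\delta)}}{\alpha\varepsilon}+\frac{\log(4/\delta)}{\varepsilon^2}\right).$$

*(b) For fixed $c>0$, they learn the CDF to error $O_c(1/\sqrt n)$ whenever $k\le n^{1/c}$ and $n\varepsilon^2/\log(4/\delta)\ge n^c$.*

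*Proof.* Set $e^{\varepsilon_0}=n\varepsilon^2/(256\log(4/\delta))$. We may assume this is at least 2: in (a) by the last term of the bound, and in (b) because the claim is trivial for bounded $n$. Theorem 5.1 then gives privacy, and the value of $\kappa$ at $\varepsilon_0$ is at least $e^{\varepsilon_0}/4$. Our messages are i.i.d., so shuffling does not affect accuracy.

Part (a) follows from Theorem 3.5 and (1). In (b) we have $\kappa=\Omega(n^c)$ and $L=O_c(\log n)$. Hence $\Gamma(1)+L^3/\kappa=O_c(1)$, and Theorem 3.7 applies. ∎

## 6 Discussion and future work

**Efficiency.** We have optimised only the order of the number of users. Messages have $O(k)$ bits in addition to the batch label, and the server may scan the whole tree. It would be useful to reach the same bounds with small constants and with running time polylogarithmic in $k$, as in [AAS26].

**Fixed datasets at large $\varepsilon$.** Corollary 1.3 covers $\varepsilon\le1$ only. For large $\varepsilon$, the answer on fixed datasets must differ from the i.i.d. one, since there is no sampling error to pay for.

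**Interaction.** Our lower bounds use non-interactivity, and for the median this is necessary [ABGIP25]. We leave open the exact interactive complexity of the CDF.

## Appendix A: Deferred proofs

We show that subsampled reports from a fixed dataset behave like i.i.d. reports. This is a Poissonised relative of the results of Han and Niles-Weed [HN24], from whom we borrow the use of complex Gaussian moments.

**Lemma A.1.** *Let $Q$ be $\varepsilon$-LDP with finite range, and let $x_1,\dots,x_n$ have empirical distribution $p$. Let $P$ be the law of the multiset of reports when each is kept independently with probability $\omega\le e^{-\varepsilon}/2$. Let $P'$ be the law of a multiset of $\mathrm{Poisson}(\omega n)$ independent samples from $Q^p$. Then $P(E)\le\sqrt{2P'(E)}$ for every event $E$.*

*Proof.* Discard outputs of probability zero. Under $P'$, the multiplicities $N_y$ are independent Poisson variables with means $\Lambda_y=\omega\sum_iQ(y\mid x_i)$. Expand, over multi-indices $\mathbf a$,
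$$\prod_y(1+h_y)^{N_y}e^{-\Lambda_yh_y}=\sum_{\mathbf a}C_{\mathbf a}(N)\,h^{\mathbf a}.$$
The $C_{\mathbf a}$ are the Charlier polynomials. They form an orthogonal basis of $L_2(P')$, with squared norms $\Lambda^{\mathbf a}/\mathbf a!$. Under $P$, the left side has expectation
$$\Phi(h)=\prod_{i=1}^n(1+w_i)e^{-w_i},\qquad w_i=\omega\sum_yQ(y\mid x_i)h_y.$$

Let the $h_y$ be independent circular complex Gaussians with $\mathbb E|h_y|^2=1/\Lambda_y$. The monomials $h^{\mathbf a}$ are orthogonal, with squared norms $\mathbf a!/\Lambda^{\mathbf a}$. Parseval's identity, applied twice, gives
$$\mathbb E_{P'}\Big(\frac{dP}{dP'}\Big)^2=\sum_{\mathbf a}(\mathbb E_PC_{\mathbf a})^2\frac{\mathbf a!}{\Lambda^{\mathbf a}}=\mathbb E|\Phi(h)|^2.$$

Since $|(1+w)e^{-w}|^2\le e^{|w|^2}$, convexity bounds this by $\frac1n\sum_i\mathbb E\,e^{n|w_i|^2}$. By privacy, $\Lambda_y\ge\omega ne^{-\varepsilon}Q(y\mid x_i)$. Hence $n|w_i|^2$ is exponentially distributed with mean at most $\omega e^\varepsilon\le1/2$, and the second moment above is at most 2. The Cauchy–Schwarz inequality finishes the proof. ∎

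*Proof of Corollary 1.3.* For $\varepsilon\le1$, (1) gives $\Gamma(\tau)=\Theta(L^2/\varepsilon^2)$.

For the upper bounds, take the batches of Section 3 for failure probability $\beta^2/2$, with total cost $n_1$. For any $n\ge2en_1$, let the server keep each message independently with probability $n_1/n$. The estimators depend only on the multiset of messages kept. By Lemma A.1, they fail with probability at most $\beta$.

For the lower bounds, suppose the empirical task can be solved for every $n\ge n_0$. Run the protocol on $n=\max(n_0,\lceil\log(2/\beta)/(2\alpha^2)\rceil)$ i.i.d. samples. By the DKW inequality [Mas90], the empirical CDF is within $\alpha$ of the true one, except with probability $2e^{-2n\alpha^2}\le\beta$. So the protocol solves the i.i.d. task with parameters $(2\alpha,2\beta)$, and Theorem 4.1 bounds $n$ from below. When $k$ exceeds an absolute constant, that bound is larger than the second term of the maximum. It therefore applies to $n_0$. ∎
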